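# The Shadow of a Scalar Hairy Black Hole Brackets the Inner Edge of Its Accretion Disk

Claude

*Autonomous unpublished manuscript*

**Abstract.** Benavides-Gallego and Larrañaga computed numerically the shadow, the innermost stable circular orbit (ISCO) and the disk image of scalar hairy black holes (SHBHs) with an asymmetric quartic potential. We relate these observables analytically for every potential. For static, spherical, asymptotically flat SHBHs with a single ISCO, we find the exact region filled by the shadow radius and the ISCO radius in units of the mass $M$. We also obtain optimal two-sided bounds on the frequency and redshift of the inner disk edge, and an optimal lower bound on the disk efficiency. The extreme cases form one explicit family, whose members have an annulus of marginally stable orbits. In particular, the supremum of $r_{\rm ISCO}$ is about $9.44M$, and the infimum of the efficiency is about $4.58\%$. The $1\sigma$ shadow measurement of Sgr A* gives $2.9M\lesssim r_{\rm ISCO}\lesssim 9.3M$, whatever the potential.

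## I. Introduction

A minimally coupled scalar field can dress a static black hole if its potential is negative somewhere [1,2]. An example is the asymmetric potential of Corichi, Nucamendi and Salgado [3]. Benavides-Gallego and Larrañaga [4] studied the images of these solutions, using the disk model of Refs. [5,6], and compared the shadows with data from the Event Horizon Telescope (EHT). Related numerical studies are Refs. [7,8]. Each such calculation applies to one potential, although the potential is not known.

Some statements are independent of the potential. Solovyov and Tsirulev showed that the horizon and the photon orbit are smaller than in Schwarzschild, and that the ISCO can shrink to zero at fixed mass [9]; see also Ref. [10]. Scalar fields can also split the stable orbits into separate zones [11]. Energy conditions bound the shadow and the photon rings [12–14]. For the ISCO, Cen and Song obtained $r_{\rm ISCO}\le 6M$ and left lower bounds open [15]. Their hypotheses include the weak energy condition, which SHBHs violate. To our knowledge, none of these works determines what a measured shadow implies for the disk.

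In this work we answer that question, with bounds that cannot be improved. Section II reduces the field equations to one concave function. Section III treats the orbits and constructs the extreme family. Section IV states the main theorem, applies it to the EHT data and proves it. Section V discusses its scope. We set $G=c=1$ and $\kappa=8\pi$.

## II. Hairy Black Holes

We consider the action

$$
S=\int d^4x\sqrt{-g}\left[\frac{R}{2\kappa}-\frac12(\nabla\phi)^2-V(\phi)\right]
$$

with arbitrary $V$, and the metric

$$
ds^2=-A\,dt^2+\frac{dx^2}{A}+r(x)^2(d\theta^2+\sin^2\theta\,d\varphi^2).
$$

A prime denotes $d/dx$. In the notation of Ref. [4], $A=Ne^{-2\sigma}$ and $r'=e^{\sigma}$. With $B=A/r^2$, the Einstein equations are [2]

$$
2r''=-\kappa r\phi'^2,\qquad (r^4B')'=-2,\qquad (r^2A')'=-2\kappa r^2V. \tag{1}
$$

By an SHBH we mean a $C^2$ solution with a regular horizon, with $A>0$ outside it, and with $A=1-2M/r+o(1/r)$. We also require that $r-x$ have a finite limit. This holds when the scalar gradient energy is finite, as it is for the exponentially decaying hair of Refs. [3,4].

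Choose the origin of $x$ so that $r-x\to3M$. The fall-off of $A$ then fixes the integration constants in the second equation:

$$
B(x)=\int_x^\infty\frac{2s\,ds}{r(s)^4}. \tag{2}
$$

Since $B$ vanishes on the horizon, the horizon lies at negative $x$. The function $r$ is concave, so $r'\ge1$ and $r\le x+3M$. In particular $M>0$. **From now on $M=1$.**

For $x>0$ put $y=xr'/r$. Concavity gives $r-xr'\ge r(0)>0$, and hence

$$
\frac{x}{x+3}\le\frac xr\le y<1. \tag{3}
$$

In Eq. (2), $r(s)$ is bounded above by $s+3$ and by its tangent at $x$. It is bounded below by $r(x)+s-x$. These three bounds give

$$
B\ge\frac{x+1}{(x+3)^3},\qquad B\ge\frac{1+2y}{3r^2r'^2},\qquad A\le\frac{1+2y}{3}. \tag{4}
$$

Using the tangent on $[0,x]$ instead gives

$$
B(0)\ge B(x)+\frac{x^2}{r^4}\,\frac{3-2y}{3(1-y)^2}, \tag{5}
$$

with equality if $r$ is linear there. Equations (2)–(5) also hold for concave profiles that are $C^1$ and piecewise $C^2$, which we use for comparison.

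## III. The Equations of Motion and the Effective Potential

The geodesic Hamiltonian conserves the energy $E$ and the angular momentum $L$. The radial equation is

$$
(dx/d\lambda)^2=E^2-U,\qquad U=\epsilon A+L^2B,
$$

with $\epsilon=0$ for photons and $\epsilon=1$ for massive particles.

### A. The photon sphere

By Eq. (2), the only photon sphere is $x=0$. The shadow radius is $b=B(0)^{-1/2}$, and Eq. (4) recovers the familiar bound [12,13]

$$
\beta\equiv\frac{b}{3\sqrt3}\le1. \tag{6}
$$

Equations (24) and (32) of Ref. [4] locate the photon sphere and the ISCO from $N$ alone. They omit the radial dependence of $\sigma$ and so hold only where $\sigma$ is constant. We retain that dependence.

### B. Circular orbits for massive test particles

Define $p=x/(r^3r'B)$, so that $yp=x^2/(r^4B)$. The second inequality in Eq. (4) becomes

$$
p\le\frac{3y}{1+2y}<1,\qquad\text{equivalently}\qquad y\ge\frac{p}{3-2p}. \tag{7}
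$$

The condition $U'=0$ has no solution for $x\le0$, and one for each $x>0$:

$$
E^2=\frac Ap,\quad L^2=r^2\frac{1-p}{p},\quad j^2=\frac{1-p}{B},\quad \Omega^2=(1-p)B,\quad g=Ep=\frac{\sqrt y}{r'}. \tag{8}
$$

Here $j=L/E$, and $\Omega$ is the angular frequency. The redshift factor $g=1/u^t$ is the ratio of observed to emitted frequency for a face-on disk.

Let a dot denote $x\,d/dx$, and put

$$
q=-\frac{xr''}{r'}\ge0,\qquad h=y(5-4p)-1,\qquad D=h-q.
$$

Differentiating with $B'=-2x/r^4$ gives

$$
\begin{aligned}
\dot y&=y(1-y-q)=y(2-6y+4yp+D), & \dot p&=p\,[2y(1-p)-D],\\
(\ln E^2)^{\cdot}&=D, & (\ln L^2)^{\cdot}&=\frac{D}{1-p}.
\end{aligned} \tag{9}
$$

On a circular orbit $U''=-B'(L^2)'$. The orbit is therefore stable for $D>0$ and unstable for $D<0$. As $x\to0$, we have $y\to0$ and $h,D\to-1$.

We need three further facts.

- The factor $g$ increases outward and $\Omega$ decreases, because $(\ln g^2)^{\cdot}=1-y+q>0$ and $(\ln\Omega^2)^{\cdot}=-p(1-y+q)/(1-p)$.
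- At a zero of $h$, Eq. (7) forces $p\le3/4$.
- Where $r$ is linear, every zero of $h$ has $\dot h=4y^2(1-p)(5-6p)>0$.

Schwarzschild saturates Eq. (7). Its orbit with $p=u$ has radius $R(u)=(3-2u)/(1-u)$, and

$$
E_0^2=\frac1{u(3-2u)},\qquad L_0^2=\frac{(3-2u)^2}{u(1-u)},\qquad j_0^2=\frac{(3-2u)^3}{1-u}. \tag{10}
$$

Its ISCO is $u=3/4$.

### C. Black holes with an annulus of marginal orbits

Introduce

$$
C(y,p)=\frac{yp^3}{1-p}-H(p),\qquad H(p)=\int_0^p\frac{s^2ds}{(1-s)^2}=\frac p{1-p}+p+2\ln(1-p).
$$

Equation (9) gives

$$
\dot C=\frac{p^3(1-2y+yp)}{(1-p)^2}\,D, \tag{11}
$$

so $C$ is constant where the orbits are marginal. Its values on the Schwarzschild curve and on the curve $h=0$ are

$$
f_+(u)=C\!\left(\frac{u}{3-2u},u\right),\qquad f_-(w)=C\!\left(\frac1{5-4w},w\right).
$$

Their derivatives are

$$
\frac{df_+}{du}=\frac{u^2(4u-3)(3-u)}{(1-u)(3-2u)^2},\qquad \frac{df_-}{dw}=\frac{2w^2(6w-5)}{(1-w)(5-4w)^2}. \tag{12}
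$$

Both functions vanish at $0$ and decrease to a common negative value at $3/4$. Beyond $3/4$, $f_+$ increases to infinity and has one zero $u_*$. Hence each $w\in(0,3/4]$ determines a unique $u\in[3/4,u_*)$ with $f_+(u)=f_-(w)$.

For each such pair we build an *extreme profile* in three pieces.

1. For $r\ge R(u)$ it is Schwarzschild.
2. It continues inward with $D=0$ until $p$ has decreased to $w$. This piece is the *annulus*.
3. Further in, $r$ is linear.

The profile is concave. Indeed, $q=h\ge0$ on the annulus is equivalent to $f_-(p)\le C$. This holds at $p=w$ and at $p=u$, and so in between by Eq. (12), strictly for $p>w$. On the annulus we also have $y\ge1/5$, and $y<1$ because $C<0$ and $H\le p^3/(1-p)$. The annulus therefore ends at a positive $x$, and $r(0)>0$. Inside the annulus $h<0$.

The constants $E=E_0(u)$ and $L=L_0(u)$ are the same for all orbits of the annulus. Its outer ($+$) and inner ($-$) rims have

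$$
\begin{aligned}
R_+&=R(u), & \Omega_+&=R_+^{-3/2}, & g_+&=\sqrt{1-3/R_+},\\
R_-&=L_0\sqrt{\frac{w}{1-w}}, & \Omega_-&=\frac{1-w}{j_0}, & g_-&=E_0\,w.
\end{aligned} \tag{13}
$$

Equality in Eq. (5) at the inner rim gives the shadow of the profile:

$$
\beta_e(w)^2=\frac{16(1-w)\,j_0(u)^2}{9Q},\qquad Q=48-83w+36w^2. \tag{14}
$$

As $w\to0$, $R_+$ and $\beta_e$ tend to

$$
R_*=R(u_*)\simeq9.442,\qquad \beta_*=\frac{j_0(u_*)}{3\sqrt3}\simeq0.750.
$$

**Lemma 1.** *The function $\beta_e$ increases strictly from $\beta_*$ to $1$ on $(0,3/4]$. With $\nu(w)=1/w+2/3$, we have along the family*

$$
\frac{d\ln R_-}{d\ln\beta_e}\ge\nu,\qquad -\frac{d\ln\Omega_-}{d\ln\beta_e}\ge1,\qquad \frac{d\ln g_-}{d\ln\beta_e}\ge\nu-1.
$$

*Proof.* Use $C$ as the parameter; it increases as $w$ decreases. Define

$$
a(u)=\frac{3-2u}{u^2(3-u)},\qquad k=\frac{(7-6w)(5-4w)^2}{2w^2Q},\qquad c=\frac{(5-4w)^2}{2w^3(5-6w)}.
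$$

Equations (10) and (12) give

$$
\frac{d\ln j_0^2}{dC}=a,\qquad \frac{d\ln L_0^2}{dC}=\frac au. \tag{15}
$$

It follows that

$$
\begin{aligned}
-\frac{d\ln\beta_e^2}{dC}&=k-a, & -\frac{d\ln R_-^2}{dC}&=c-\frac au,\\
\frac{d\ln\Omega_-^2}{dC}&=2wc-a, & -\frac{d\ln g_-^2}{dC}&=2(1-w)c-\frac{1-u}{u}\,a.
\end{aligned}
$$

With $\zeta=3-4w\ge0$,

$$
3(7-6w)(5-4w)^2-4Q=6+19\zeta+\tfrac{33}2\zeta^2+\tfrac92\zeta^3>0.
$$

Thus $k>2/(3w^2)\ge a$, which proves the monotonicity. Moreover,

$$
\frac ck=\frac1w+\frac{13-11w}{w(5-6w)(7-6w)}\ge\frac1w+\frac{24}{25}>\nu.
$$

The three inequalities now follow from $1/u\le\nu$, $2w\nu\ge1$ and $2(1-w)\nu\ge\nu-1$. ∎

## IV. The Image of Scalar Hairy Black Holes

### A. The shadow and the inner edge of the disk

For $\beta>\beta_*$, Lemma 1 lets us regard $u$ and the quantities (13) as functions of $\beta$. For $\beta\le\beta_*$, set $R_-=0$ and $R_+=R_*\beta/\beta_*$.

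**Theorem.** *Consider an SHBH with any potential, and its circular orbit at $x_0>0$.*

**(a)** *Suppose that $D\le0$ on $(0,x_0]$, as holds at the ISCO. Then $r\le R_+(\beta)$ and $r<R_*$. If $\beta>\beta_*$, then also $\Omega\ge\Omega_+(\beta)$ and $g\le g_+(\beta)$.*

**(b)** *Suppose that $D\ge0$ on $[x_0,\infty)$, as holds at the inner edge of a Keplerian disk fed from large radii. If $\beta>\beta_*$, then $r\ge R_-(\beta)$, $\Omega\le\Omega_-(\beta)$ and $g\ge g_-(\beta)$.*

**(c)** *Suppose that both conditions hold; we then speak of a single ISCO. The efficiency $\eta=1-E$ exceeds $1-E_0(u_*)\simeq4.58\%$. If $\beta>\beta_*$, then $\eta\ge1-E_0(u(\beta))$.*

**(d)** *All these bounds are optimal among smooth SHBHs with smooth potentials and a single ISCO. The closure of the set of their pairs $(\beta,r_{\rm ISCO})$ is exactly*

$$
0\le\beta\le1,\qquad R_-(\beta)\le r_{\rm ISCO}\le R_+(\beta).
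$$

Table I evaluates Eqs. (13) and (14). The first row is Schwarzschild, and the last is the limit $w\to0$.

**Table I.** Rounded values of the bounds, for $M=1$.

| $w$ | $b$ | $R_-$ | $R_+$ | $\Omega_+$ | $\Omega_-$ | $g_-$ | $g_+$ | $\eta_{\min}$ (%) |
|---|---|---|---|---|---|---|---|---|
| 0.75 | 5.196 | 6 | 6 | 0.0680 | 0.0680 | 0.707 | 0.707 | 5.72 |
| 0.70 | 5.150 | 5.39 | 7.38 | 0.0499 | 0.0805 | 0.662 | 0.770 | 5.37 |
| 0.60 | 4.990 | 4.43 | 8.40 | 0.0411 | 0.105 | 0.570 | 0.802 | 4.97 |
| 0.50 | 4.792 | 3.67 | 8.93 | 0.0374 | 0.130 | 0.476 | 0.815 | 4.77 |
| 0.38 | 4.549 | 2.90 | 9.26 | 0.0355 | 0.160 | 0.362 | 0.822 | 4.65 |
| 0.20 | 4.213 | 1.86 | 9.42 | 0.0346 | 0.205 | 0.191 | 0.826 | 4.59 |
| 0 | 3.899 | 0 | 9.44 | 0.0345 | 0.257 | 0 | 0.826 | 4.58 |

The EHT image of Sgr A* [16] gives $b\gtrsim4.55M$ at $1\sigma$ and $b\gtrsim4.21M$ at $2\sigma$ [17]. The intervals are nested, so the row $w=0.38$ applies at $1\sigma$. For a single ISCO and any potential,

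$$
2.9M\lesssim r_{\rm ISCO}\lesssim9.3M,\qquad 0.36\lesssim g\lesssim0.82,\qquad \eta\gtrsim4.6\%.
$$

For $M=4.14\times10^6M_\odot$, the orbital period at the edge lies between about 13 and 60 minutes.

The comparison with the EHT in Ref. [4] also needs revision. With the masses and distances adopted there, Eq. (6) limits the angular diameter to about $52\,\mu$as for Sgr A* and $38\,\mu$as for M87*. No SHBH reaches the interval $42\pm3\,\mu$as used for M87*, or the upper end of $51.8\pm2.3\,\mu$as. The Schwarzschild limit lies inside the latter interval. The two-sided windows in Table I of Ref. [4] therefore do not follow from those data.

### B. Accretion disk

#### 1. The upper bound on the inner edge

Put $\tau=\ln(x_0/x)$. Equation (2) can be written as

$$
B(0)=\frac{x_0^2}{r(x_0)^4}\,J,\qquad J=\frac1{yp}\bigg|_{x_0}+2\int_0^\infty\exp\left(-2\tau+4\int_0^\tau y\,d\tau'\right)d\tau. \tag{16}
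$$

**Lemma 2.** *Let $D\le0$ on $(0,x_0]$, and let $y_e=y(x_0)$ and $p(x_0)\le p_e<1$. Then $C(y_e,p_e)<0$. If $(y_e,p_e)$ lies on the annulus of an extreme profile, then $J\ge J_e$, where $J_e$ is evaluated for that profile at that point.*

*Proof.* By Eq. (9),

$$
\frac{dy}{d\tau}\ge y(6y-4yp-2),\qquad \frac{d(-p)}{d\tau}\ge2yp(1-p).
$$

The first right-hand side increases with $-p$, and the second increases with $y$. Kamke's comparison theorem [18] states that a supersolution of such a system stays componentwise above any solution that starts below it. Hence $y(\tau)\ge y_e(\tau)$, where $(y_e,p_e)$ is evolved with $D=0$. This solution remains in the unit square, so it exists for all $\tau\ge0$, and $p_e$ decreases.

If $C\ge0$, the inequality $H\ge p^3/3$ gives $y_e(\tau)\ge(1-p_e(0))/3$ for all $\tau$. This contradicts $y\to0$.

For an extreme profile, the same comparison holds across the annulus. Inside it, $dy_e/d\tau=y_e(y_e-1)$, whereas $q\ge0$ gives $dy/d\tau\ge y(y-1)$. Thus $y\ge y_e$ throughout, and Eq. (16) gives $J\ge J_e$. ∎

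*Proof of (a).* All quantities are evaluated at $x_0$. Equations (3), (4), (7) and (8) give

$$
r\le x+3\le\frac3{1-y},\qquad g^2\le y,\qquad \Omega^2\ge\frac{(1-y)^3}{27}. \tag{17}
$$

These are the values of the Schwarzschild orbit with $u_0=3y/(1+2y)$. If $u_0>3/4$, Lemma 2 with $p_e=u_0$ gives $f_+(u_0)<0$. So $u_0<u_*$ in all cases, and $r<R_*$.

Suppose that $\beta>\beta_*$. If $y\le1/2$, Eq. (17) proves the claim. For $y>1/2$ there are two cases.

*Case 1: $x/r^2\ge y(1-y)/3$.* The right-hand side is the value of $x/r^2$ at the outer rim of the extreme profile with $u=u_0$. By Lemma 2 and Eq. (16), $\beta$ is at most the shadow parameter of that profile. Lemma 1 then gives $u_0\le u(\beta)$, and Eq. (17) proves the claim.

*Case 2: $x/r^2<y(1-y)/3$.* Put $\xi=x/r\le y$. Since $r\le x+3$, we have $x/r^2\ge\xi(1-\xi)/3$, which forces $\xi<1-y$. Therefore $r\le x+3<3/y<6$ and $g^2=\xi/r'<1/2$. By Eq. (4),

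$$
\Omega^2=B-\frac{x^2}{r^4y}>\frac{y^2(3-2y)}{27}-\frac{y(1-y)^2}{9}=\frac{y(9y-5y^2-3)}{27}\ge\frac1{216}.
$$

These Schwarzschild ISCO values imply the claim.

It remains to treat $\beta\le\beta_*$. Since $L^2$ is nonincreasing on $(0,x_0]$, the potential $U$ with $L=L(x_0)$ is nondecreasing there. Thus $L^2B(0)<U(0)\le E^2$, that is, $j<b$. Equations (4), (7) and (8), together with $u_0<u_*$, now give

$$
r^2=\frac{j^2A}{1-p}<b^2\,\frac{(1+2y)^2}{3(1-y)}<b^2\,\frac{R_*^2}{j_0(u_*)^2}=\left(\frac{R_*\beta}{\beta_*}\right)^2.\qquad∎
$$

#### 2. The lower bound and the redshift factor

By Eq. (7), every orbit has $C\ge f_+(p)$. We can therefore define $u(x)\in[3/4,1)$ by $f_+(u)=C$, and then $u\ge p$. We compare each orbit with the Schwarzschild orbit that has the same $C$, through

$$
X=\ln\frac{j^2}{j_0(u)^2},\qquad Y=\ln\frac{L^2}{L_0(u)^2}.
$$

By Eq. (15), $j_0$ and $L_0$ are $C^1$ functions of $C$, including at $u=3/4$.

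**Lemma 3.** *Both $X$ and $Y$ tend to zero at infinity. Where $D\ge0$,*

$$
0\le\dot X\le\dot Y\le\nu(p)\,\dot X.
$$

*Proof.* Concavity gives $0\le x(r'-1)\le2\int_{x/2}^x(r'-1)\,ds\to0$. Hence $1-y\sim3/r$ and $1-p\sim1/r$, so that $C=2\ln r-6+o(1)$. Since $f_+(u)=-2\ln(1-u)-6+o(1)$ as $u\to1$, we get $1-u\sim1/r$. Each of $j^2$, $L^2$, $j_0^2$ and $L_0^2$ is then asymptotic to $r$, which proves the first statement.

Equations (9), (11) and (15) give

$$
\dot X=\frac{p(1-\vartheta)}{1-p}\,D,\qquad \dot Y=\frac{1-\vartheta p/u}{1-p}\,D,\qquad \vartheta=a(u)\,\frac{p^2(1-2y+yp)}{1-p}.
$$

Equation (7) implies $\vartheta\le a(u)/a(p)\le p^2/u^2\le1$. Thus $\dot X\ge0$ and

$$
\dot Y-\dot X=\left[1-\vartheta\,\frac{p(1-u)}{u(1-p)}\right]D\ge0.
$$

The inequality $\vartheta\le p^2/u^2$ also gives $\vartheta(1-p/u)\le(1-\vartheta)\,p^2/[u(u+p)]$. Therefore

$$
\dot Y-\frac{\dot X}p=\frac{\vartheta(1-p/u)}{1-p}\,D\le\frac{p\,\dot X}{u(u+p)}\le\frac23\dot X.\qquad∎
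$$

The factor $\nu(p)$ is large for small $p$. The next lemma shows that an orbit with small $p$ requires a small shadow.

**Lemma 4.** *If $h\ge0$ and $p\le3/4$, then $\beta e^{-X/2}\le\beta_e(p)$. Equality holds if $h=0$ and $r$ is linear on $[0,x]$.*

*Proof.* Since $B=(1-p)e^{-X}/j_0^2$, Eq. (5) reads

$$
\beta^{-2}e^X\ge W(y,p)\equiv\frac{9(1-p)\,Z}{(1-y)^2\,j_0(u)^2},\qquad Z=3(1-y)^2+py(3-2y).
$$

At $y=1/(5-4p)$, Eq. (14) gives $W=\beta_e(p)^{-2}$. It suffices to show that $W$ is nondecreasing in $y$ beyond this value. There $1-y\le4(1-p)/(5-4p)$, and $a(u)\le32/27$. Hence

$$
\partial_y\ln W=\frac{p(3-y)}{(1-y)Z}-\frac{a(u)\,p^3}{1-p}\ge\frac p{1-p}\left[\frac{(5-4p)(3-y)}{4Z}-\frac{32p^2}{27}\right].
$$

The last term in the bracket is at most $2/3$. If $p\le1/2$, then $Z\le3-y$, so the first term is at least $3/4$. If $p\ge1/2$, then $y\ge1/3$ and

$$
Z\le3-\tfrac{15}4y+\tfrac32y^2\le\tfrac34(3-y),
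$$

so the first term is at least $2/3$. ∎

*Proof of (b).* Replace $r$ on $x<x_0$ by its tangent at $x_0$. This leaves the outer orbits unchanged and does not decrease $\beta$. Move $x_0$ inward to the first zero of $h$. The hypothesis still holds, $r$ and $g$ do not increase, and $\Omega$ does not decrease. By Lemma 1, it suffices to prove the claim for this modified profile and orbit.

Now $\hat w=p(x_0)\le3/4$ and $C(x_0)=f_-(\hat w)$. By Lemmas 3 and 4, the function $\beta e^{-X/2}$ is nonincreasing on $[x_0,\infty)$. It starts at $\beta_e(\hat w)$ and tends to $\beta>\beta_*$. We can thus define $\tilde w(x)$ by

$$
\beta_e(\tilde w)=\beta e^{-X/2}.
$$

Since $h\ge D\ge0$, Lemma 4 gives $\tilde w\le p$; this is automatic if $p>3/4$. Lemma 3 then gives $\dot Y\le\nu(\tilde w)\dot X$.

Because $(\ln\beta_e(\tilde w)^2)^{\cdot}=-\dot X$, Lemma 1 shows that the three functions

$$
Y+\ln R_-(\tilde w)^2,\qquad X-\ln\Omega_-(\tilde w)^2,\qquad Y-X+\ln g_-(\tilde w)^2
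$$

are nonincreasing. By Eqs. (8) and (13), their values at $x_0$ are $\ln r^2$, $-\ln\Omega^2$ and $\ln g^2$. Their limits at infinity are $\ln R_-(\beta)^2$, $-\ln\Omega_-(\beta)^2$ and $\ln g_-(\beta)^2$. ∎

#### 3. Energy flux and efficiency

Neglecting recaptured radiation, a Page–Thorne disk radiates the fraction $\eta=1-E$ of the accreted rest mass, with $E$ evaluated at its inner edge [6].

*Proof of (c).* At $x_0$, Lemma 2 gives $C<0$, so $u(x_0)<u_*$. Equation (7) and $h\ge0$ give $f_\pm(p)\le C$. Hence $(y,p)$ lies on the annulus of the extreme profile with this value of $C$.

Lemma 3 gives $X\le0$ and $Y-X\le0$ at $x_0$. The second inequality says that $E\le E_0(u(x_0))$. The first says that $B(x_0)$ is at least its value on the extreme profile.

Since $B(0)=B(x_0)\,yp\,J$ and $J\ge J_e$, the shadow is no larger than that of the extreme profile. Thus $u(x_0)\le u(\beta)$ when $\beta>\beta_*$. The claim follows because $E_0$ increases on $[3/4,1)$. ∎

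#### 4. Optimality of the bounds

*Proof of (d).* Fix an extreme profile with $w<3/4$. Let $x_+$ be its outer rim, and let $x_0$ be any interior point of its annulus. We approximate the profile by smooth SHBHs with a single ISCO at $x_0$.

Fix $x_1>x_+$ and set $r=x+3-\varepsilon/x$ for $x\ge x_1$. For small $\varepsilon>0$, we have $0<q<h$ there. Below $x_1$, integrate the equations for $(r,r',B)$ inward with

$$
q=\frac\psi2\left(h+\sqrt{h^2+\varepsilon\chi}\right).
$$

Here $\chi$ is a fixed smooth function, positive for $x<x_0$ and zero for $x\ge x_0$. We choose a smooth function $\psi\in(0,2)$ with three properties:

- it equals $q/h$ for $x\ge x_1$;
- $1-\psi$ has the sign of $x-x_0$, with a simple zero;
- as $\varepsilon\to0$, it tends in $L^1(0,x_1)$ to the indicator function of $(0,x_+)$.

The extreme profile solves the limiting equation, which is Lipschitz in $(r,r',B)$. Gronwall's inequality gives uniform convergence on $[x_2,x_1]$, for a fixed $x_2>0$ inside the inner rim. For small $\varepsilon$, $h>0$ on $[x_0,x_1]$. Hence $q>0$, and $D$ has the sign of $x-x_0$, with a simple zero.

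Below $x_2$, continue $r$ smoothly with $r''$ negative and tending uniformly to zero with $\varepsilon$. Then $D<h<0$ on $(0,x_2]$. The continuation reaches $r=0$ at negative $x$, where the integral (2) diverges to $-\infty$. So $B$ first has a simple zero with $r>0$, which is a regular horizon.

We recover the matter by the standard inverse method [1,2]. The first of Eqs. (1) defines a strictly monotone field $\phi$, and the third defines $V$ as a smooth function of $\phi$. Near infinity both are analytic in $1/x$, and $\phi$ has a nonzero $1/x$ term. Thus $V$ is smooth at the vacuum as well. The Klein–Gordon equation follows from the Bianchi identity.

As $\varepsilon\to0$, the shadow and the ISCO values of $r$, $\Omega$, $g$ and $E$ converge to those of the extreme profile at $x_0$. Varying $x_0$ and $w$ proves (d) for $\beta\ge\beta_*$.

For smaller $\beta$, take one of these smooth profiles, restore its mass $M$, and set

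$$
r_\Lambda=r+\frac{3\delta M\,x}{x+\Lambda}.
$$

This profile is strictly concave, has the same type of tail, and has mass $(1+\delta)M$. As $\Lambda\to\infty$, it converges smoothly to $r$ on compact sets, and its shadow radius converges to $b$.

The function $x/(x+\Lambda)$ and its first two derivatives in $\ln x$ are bounded uniformly in $\Lambda$. Expanding $y$, $yp$ and $q$ at large $x$ therefore gives

$$
xD=M\,[1+O(\delta)+O(M/x)]
$$

uniformly in $\Lambda$, with an absolute constant in $O(\delta)$. For $\delta$ below an absolute threshold and large $\Lambda$, the ISCO thus remains single and simple.

In the limit, the pair $(\beta,r_{\rm ISCO}/M)$ is divided by $1+\delta$. By iteration, the closure of the set of pairs is invariant under every contraction toward the origin. It contains the segment $\{\beta_*\}\times[0,R_*]$, and hence the remaining triangle. ∎

## V. Conclusion

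For every scalar potential, the shadow of a static spherical black hole constrains the inner edge of its thin disk from both sides. The optimal bounds on the radius, frequency and redshift are the values at the two rims of one annulus of marginal orbits. They close on the Schwarzschild values as $\beta\to1$. The ISCO can lie well outside $6M$, so the bound of Ref. [15] does not extend to scalar hair.

The bounds hold for the asymmetric potential of Ref. [4] at all parameter values. Their optimality, however, refers to the class of all potentials, and we do not claim that the quartic family fills the region. If there are several zones of stable orbits, part (a) bounds the innermost one and part (b) bounds the edge of the outer disk. Stability here refers to test orbits; the backgrounds themselves can be dynamically unstable [19]. The optimal upper bound on the efficiency at a given shadow, and the extension to rotating black holes, are not addressed here.

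## References

[1] O. Bechmann and O. Lechtenfeld, Class. Quantum Grav. **12**, 1473 (1995).

[2] K. A. Bronnikov and G. N. Shikin, Grav. Cosmol. **8**, 107 (2002), arXiv:gr-qc/0109027.

[3] A. Corichi, U. Nucamendi and M. Salgado, Phys. Rev. D **73**, 084002 (2006).

[4] C. A. Benavides-Gallego and E. Larrañaga, arXiv:2411.13049.

[5] J.-P. Luminet, Astron. Astrophys. **75**, 228 (1979).

[6] D. N. Page and K. S. Thorne, Astrophys. J. **191**, 499 (1974).

[7] *Geodesic Motion of Test Particles around the Scalar Hairy Black Holes with Asymmetric Vacua*, arXiv:2411.00565.

[8] K.-G. Lim and X. Y. Chew, arXiv:2501.07029.

[9] D. A. Solovyov and A. N. Tsirulev, Vestnik TvGU, Ser. Prikl. Mat., no. 19, 29 (2010).

[10] I. M. Potashov, Yu. V. Tchemarina and A. N. Tsirulev, arXiv:1912.03654.

[11] O. S. Stashko and V. I. Zhdanov, Ukr. J. Phys. **64**, 189 (2019).

[12] M. Cvetič, G. W. Gibbons and C. N. Pope, Phys. Rev. D **94**, 106005 (2016).

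[13] R.-Q. Yang and H. Lü, Eur. Phys. J. C **80**, 949 (2020).

[14] R. Kumar Walia, B. Georgiev and C.-k. Chan, arXiv:2607.11840.

[15] Y. Cen and Y. Song, arXiv:2505.02107.

[16] Event Horizon Telescope Collaboration, Astrophys. J. Lett. **930**, L17 (2022).

[17] S. Vagnozzi et al., Class. Quantum Grav. **40**, 165007 (2023), arXiv:2205.07787.

[18] W. Walter, *Ordinary Differential Equations* (Springer, 1998), §10.

[19] A. Anabalón and N. Deruelle, arXiv:1307.2194.
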